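\documentclass[aps,prx,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{Proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Trade-off between circuit depth and output weight in quantum Chebyshev-polynomial networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hybrid quantum Chebyshev-polynomial networks (QCPNs) approximate continuous functions with three layers, but this property does not tell us how deep the circuits or how large the classical output weights must be. We determine the trade-off between these two costs for circuits with any number of qubits, any connectivity, and any tensor-product measurement. Consider functions of $d$ variables with H\"older smoothness $s$, an error $\epsilon$, and the total output weight $\Lambda$. For $s>(d+1)/2$, we construct networks whose depth and weight are both independent of $\epsilon$. For $s<(d+1)/2$, we prove that the optimal worst-case weight at depth $D$ is $1+2^{-\Theta(D)}\epsilon^{1-(d+1)/(2s)}$, up to logarithmic factors and for $D$ above a constant. In this regime, bounded weights require depth $\Theta(\log(1/\epsilon))$. The lower bound follows from a description of the output of a shallow circuit whose complexity is independent of the number of qubits. We also show that the original QCPN architecture, which assigns a separate circuit to each variable, needs weight $\epsilon^{1-d/s}$ at fixed depth, again up to logarithms. Letting one circuit read several variables therefore gives a polynomial improvement.
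\end{abstract}

\maketitle

\section{Introduction}
Parameterized quantum circuits are a common building block in quantum machine learning~\cite{Biamonte}. When data enter through rotation gates, a circuit outputs a trigonometric polynomial of the rotation angles~\cite{Schuld}, and several families of such circuits are universal approximators~\cite{Perez,Goto}. Li, Salek, Wang, and Chowdhury proposed to regard these outputs as activation functions that reduce the depth of a model~\cite{Li}. Their hybrid quantum Chebyshev-polynomial network (QCPN) multiplies the outputs of single-variable circuits and combines the products linearly. It approximates every continuous function with three layers. However, this result comes without an error bound, and its circuits become deeper as the polynomial order grows. Moreover, universality alone does not separate it from a classical three-layer network, which is also universal~\cite{Cybenko}.

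Quantitative results are available for other quantum models. Gonon and Jacquier bounded the error for functions with an integrable Fourier transform~\cite{Gonon}. Yu et al.~\cite{Yu} and Tang et al.~\cite{Tang} treated H\"older and Sobolev functions, using few qubits and a depth that grows at least polynomially with the inverse error. Recent work has optimized the number of encoding gates for multivariate polynomials~\cite{Jing,MQSP} and the number of trainable parameters~\cite{Senge}. Lower bounds have also been obtained for data re-uploading circuits and for the resource content of one- and two-qubit models~\cite{Liu,Shaya}.

These results leave open what a shallow but arbitrarily wide circuit can do. For a measurement on a few qubits, the light cone bounds the polynomial degree of the output. This argument fails for the parity measurement used in the activation functions of Ref.~\cite{Li}, since a single layer on $n$ qubits already produces $x^n$. Such high degrees make shallow circuits universal when the classical weights are unrestricted~\cite{Goto}. Large weights, however, amplify every error in the measured values. It is therefore necessary to consider the depth and the weights together.

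In this work, we prove upper and lower bounds on this joint cost. They agree up to logarithmic factors at fixed depth, and they determine the optimal depth up to a constant factor. We are not aware of an earlier depth lower bound for function approximation that allows both unlimited width and global product measurements. All of our results are analytical.

Section~\ref{sec:con} summarizes the contributions. Section~\ref{sec:expr} describes the functions generated by shallow circuits, and Sec.~\ref{sec:net} presents the approximation results. Sections~\ref{sec:per} and~\ref{sec:end} discuss their scope and conclude. The proofs are given in the Appendix.

\section{Contribution}\label{sec:con}
This work makes three contributions.
\begin{itemize}
\item We show that, at any width, the squared output of a depth-$D$ circuit is $\delta$-close to a piecewise trigonometric polynomial with two pieces and degree $2^{O(D)}\ln^2(1/\delta)$.
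\item We construct QCPNs of every depth above a constant and prove a matching lower bound on their output weight. With bounded weights, the optimal depth changes from $O(1)$ to $\Theta(\log(1/\epsilon))$ as the smoothness falls below $(d+1)/2$.
\item We determine the weight needed at fixed depth by the architecture of Ref.~\cite{Li}, and we show that our networks improve on it polynomially.
\end{itemize}

\section{Functional Expressibility}\label{sec:expr}
Let $x\in\Omega=[-1,1]^d$ and $\xi_j=\arccos x_j$. A \emph{neuron of depth $D\ge1$} is a function
\begin{equation}\label{eq:neuron}
O(x)=\langle0|U^\dagger(x)\,(M_1\otimes\cdots\otimes M_n)\,U(x)|0\rangle ,
\end{equation}
where each $M_q$ is a single-qubit Hermitian operator of norm at most one. The circuit $U$ has at most $D$ layers, each made of gates on disjoint sets of one or two qubits. A gate is either an arbitrary unitary independent of $x$, or an encoding gate $R_y(\xi_j)$, possibly controlled. Neither $n$ nor the connectivity is restricted. A product of neurons of depth $D$ is again a neuron of depth $D$, because the circuits can run side by side. Thus Eq.~(\ref{eq:neuron}) includes both the circuits and the multiplication layer of the hybrid QCPN.

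We write $\mathcal T_K$ for the real trigonometric polynomials of $d$ variables with degree at most $K$ in each variable. It contains the Chebyshev products $\prod_jT_{k_j}(x_j)=\prod_j\cos k_j\xi_j$ with $k_j\le K$. Although the degree of $O$ can grow with $n$, its essential complexity cannot.

\begin{Proposition}\label{p:structure}
Let $O$ be a neuron of depth $D$, and let $k\ge1$ be an integer. Set $\Delta=16^{D+1}$ and $\kappa=8k^2\,64^{D+1}$. There exist $\mu,P\in\mathcal T_\kappa$, evaluated at $\xi/2$, such that
\begin{equation}
O^2\le e^{-k}\quad\text{where }\mu>k\Delta,\qquad\quad |O^2-P|\le4e^{-k}\quad\text{where }\mu\le k\Delta .
\end{equation}
\end{Proposition}

The proof writes $O^2$ as the probability of the all-zero string and applies a polynomial to the Hamming weight. This idea is due to Bravyi, Gosset, and Movassagh~\cite{BGM}, and concentration of the Hamming weight was used for peaked circuits in Ref.~\cite{BGL}. Here we need a degree that is independent of $n$ and a description that holds for all inputs at once. The sign of $O$ is not given by this approach, which is also an obstacle in classical simulation~\cite{Coudron}. We will control it through continuity in $x$.

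\section{Quantum neural network}\label{sec:net}
\subsection{Hybrid quantum-classical network}
A \emph{network of depth $D$} is a finite sum of neurons of depth $D$,
\begin{equation}
y(x)=b+\sum_iw_iO_i(x),\qquad \Lambda=\sum_i|w_i| .
\end{equation}
We call $\Lambda$ its \emph{weight}. An error $\eta$ in each neuron changes $y$ by at most $\Lambda\eta$. In addition, choosing neuron $i$ with probability $|w_i|/\Lambda$ and measuring it once gives an unbiased estimate of $y-b$ that is bounded by $\Lambda$. Hence $O(\Lambda^2/\eta^2)$ shots evaluate $y$ to accuracy $\eta$ with high probability.

Write $s=r+\alpha$ with an integer $r\ge0$ and $0<\alpha\le1$. The H\"older ball $\mathcal C^s$ consists of the functions on $\Omega$ whose derivatives up to order $r$ are bounded by one, and whose derivatives of order $r$ are $\alpha$-H\"older with constant one. Throughout, $0<\epsilon<1/2$. The positive constants $c$, $C$, and $\epsilon_0$ depend only on $d$ and $s$, and $c$ and $C$ may change between occurrences. We define
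\begin{equation}
\Gamma_a(\epsilon)=\begin{cases}\epsilon^{1-a/s}& s<a,\\ \ln(1/\epsilon)& s=a,\\ 1& s>a.\end{cases}
\end{equation}
Our constructions control the uniform error. The lower bounds on the weight hold even for the weaker $L^1(\Omega)$ error.

\subsection{Quantum-inspired activation functions}
We first examine the architecture of Ref.~\cite{Li}. We call a network \emph{separable} if each neuron has the form $\prod_jg_j(x_j)$, where $g_j$ is a neuron that reads only $x_j$. The simplest examples are products of factors $\cos(\xi_j-\phi)$, with repetitions allowed. These are the cosine-product activation functions of Ref.~\cite{Li} with the encoding angle $\xi_j$, and they have depth one.

\begin{Proposition}\label{p:sep}
(a) Every $f\in\mathcal C^s$ has a uniform $\epsilon$-approximation by a network of cosine products with $\Lambda\le C\,\Gamma_d(\epsilon)$.

There is a function $f_*\in\mathcal C^s$ such that every separable network of depth $D$ with $\|y-f_*\|_{L^1}\le\epsilon\le\epsilon_0$ satisfies

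(b) $\Lambda\ge c\,\epsilon^{1-d/s}\,[2^D\ln(1/\epsilon)]^{-C}$ if $s<d$;

(c) $\Lambda\ge c\,\epsilon^{1-(d-1)/(2s)}\,[\ln(1/\epsilon)]^{-C}$ if $s<(d-1)/2$, regardless of $D$.
\end{Proposition}

Part (a) parallels the classical expansion of smooth functions into Gaussian bumps~\cite{Meyer}. Part (b) shows that no fixed number of additional layers improves its exponent within the separable architecture. Part (c) shows that, for rough functions, this architecture cannot have bounded weights at any depth.

\subsection{Quantum Chebyshev-polynomial network}
To overcome both limitations, we let one circuit read all the variables. Our building block is the following.

\begin{Proposition}\label{p:poly}
Let $K\ge1$ and $p\in\mathcal T_K$ with $\|p\|_\infty\le1/2$. Then $p(\xi)$ and $1-p(\xi)^2$ are neurons of depth at most $C\log_2(2K)$. Each uses at most $CK^d$ qubits, at most $CK$ encoding gates, and a single-qubit measurement.
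\end{Proposition}

The circuit combines phase estimation~\cite{Cleve}, standard parallelization~\cite{Moore}, and a table lookup~\cite{QRAM}. A constant normalization with linearly many encoding gates is also obtained in Ref.~\cite{MQSP}. For our purpose, the depth is the important feature.

Running $n$ copies of $1-p^2$ side by side gives $(1-p^2)^n$ at no cost in depth. This function is concentrated in a thin layer around the hypersurface $p=0$, whereas a cosine product with many factors in every variable is concentrated near isolated points. Superposing such layers gives our main upper bound.

\begin{Proposition}\label{p:upper}
There is a constant $D_0$, depending only on $d$, with the following property. For every $D\ge D_0$ and $f\in\mathcal C^s$, there is a network of depth $D$ with $\|y-f\|_\infty\le\epsilon$ and
\begin{equation}\label{eq:upper}
\Lambda\le C\left[1+2^{-cD}\,\Gamma_{(d+1)/2}(\epsilon)\right].
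\end{equation}
Its numbers of neurons and qubits are at most $\epsilon^{-C}$.
\end{Proposition}

No choice of gates, measurements, or width does substantially better.

\begin{Proposition}\label{p:lower}
Let $s<(d+1)/2$ and $\gamma=(d+1)/(2s)-1$. For the function $f_*$ of Proposition~\ref{p:sep}, every network of depth $D$ with $\|y-f_*\|_{L^1}\le\epsilon\le\epsilon_0$ satisfies
\begin{equation}\label{eq:lower}
\Lambda\ge c\,\epsilon^{-\gamma}\,[2^D\ln(1/\epsilon)]^{-C}.
\end{equation}
Every classical network $b+\sum_iw_i\tanh(a_i\cdot x+b_i)$ with this error satisfies $\sum_i|w_i|\ge c\,\epsilon^{-\gamma}[\ln(1/\epsilon)]^{-C}$.
\end{Proposition}

Equations~(\ref{eq:upper}) and~(\ref{eq:lower}) determine the least depth $D_*$ at which all of $\mathcal C^s$ can be approximated within a weight budget $\Lambda$. Let $s<(d+1)/2$, let $\epsilon$ be small, and let $C'$ be a sufficiently large constant. Solving the two inequalities for $D$ gives
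\begin{equation}\label{eq:depth}
D_*=\Theta\!\left(\log\frac{\epsilon^{-\gamma}}{\Lambda}\right)\qquad\text{for}\qquad C'\le\Lambda\le\frac{\epsilon^{-\gamma}}{[\ln(1/\epsilon)]^{C'}} .
\end{equation}
For a sufficiently large constant budget, we obtain
\begin{equation}
D_*=\begin{cases}O(1)& s>(d+1)/2,\\ O(\log\log(1/\epsilon))& s=(d+1)/2,\\ \Theta(\log(1/\epsilon))& s<(d+1)/2.\end{cases}
\end{equation}

As an example, consider Lipschitz functions of five variables, and ignore logarithms in the weight. Separable networks need weight $\epsilon^{-4}$ at fixed depth and at least $\epsilon^{-1}$ at any depth. Our networks need $\epsilon^{-2}$ at fixed depth and a constant weight at logarithmic depth. Classical three-layer $\tanh$ networks need at least $\epsilon^{-2}$. This is a rigorous sense in which a three-layer QCPN outperforms its classical counterpart.

For smooth functions, the constant depth relies on summing many neurons. A single circuit, as used in Refs.~\cite{Yu,Tang}, behaves differently.

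\begin{Proposition}\label{p:single}
Let $s>0$. Every $f\in\mathcal C^s$ has a uniform $\epsilon$-approximation $wO+b$ with $|w|\le C$, where $O$ is one neuron of depth at most $C\ln(1/\epsilon)$. Conversely, fix $a>0$. For all sufficiently small $\epsilon$, there is an $f\in\mathcal C^s$ for which every such approximation with $|w|\le\epsilon^{-a}$ has depth at least $c\ln(1/\epsilon)$.
\end{Proposition}

\section{Perspective}\label{sec:per}
The threshold $(d+1)/2$ is known from classical networks with step or sigmoidal activations~\cite{Mao,Siegel}. Our lower bound shows that quantum circuits of fixed depth do not move it, however many qubits they use. The advantage in weight over these classical networks appears only as the depth grows. It is a statement about representation and does not imply a computational speed-up.

The lower bounds also apply to the encoding $R_y(\pi x_j)$ of the convolutional filters in Ref.~\cite{Li}. One only has to replace $\xi_j$ by $\pi x_j$ in the proofs. They do not cover trainable encoding frequencies or mid-circuit measurements with feed-forward. We also note that $\Lambda$ bounds the number of shots only from above.

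Several questions remain open. The constants multiplying $D$ in the exponents of Eqs.~(\ref{eq:upper}) and~(\ref{eq:lower}) differ, and we have no matching depth bound at $s=(d+1)/2$. We have not optimized the number of qubits or the dependence on $d$, and we have not studied training.

\section{Conclusion}\label{sec:end}
We turned the universality of the hybrid QCPN into a quantitative trade-off between circuit depth and output weight. Constant depth and bounded weights are compatible above the smoothness $(d+1)/2$. Below it, the worst-case weight at fixed depth is $\epsilon^{1-(d+1)/(2s)}$ up to logarithms, and logarithmic depth is necessary and sufficient to make it bounded. Circuits that read several variables attain these bounds, which the original separable architecture cannot do in general.

\section*{Appendix}
\subsection*{The function expression of a shallow circuit}
We prove Proposition~\ref{p:structure}. Write $M_q=\sum_a\lambda_a|e_a\rangle\langle e_a|$. Attach a fresh qubit to qubit $q$ and apply the gate $\sum_a|e_a\rangle\langle e_a|\otimes R_y(\arccos\lambda_a)$. Measuring the product of $Z$ over the fresh qubits reproduces $O$. We may therefore assume that $U$ has depth $D'=D+1$ and that the observable $M$ is a product of $Z$ and identity operators. Then $W=U^\dagger MU$ is Hermitian and unitary, and $O=\langle0|W|0\rangle$.

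The projectors $\Pi_i=W|1\rangle\langle1|_iW$ commute. Measuring them in the state $|0\rangle$ gives bits $\nu_i$, and their sum $\nu$ satisfies
\begin{equation}
\Pr[\nu=0]=|\langle0|W|0\rangle|^2=O^2 .
\end{equation}
Each $\Pi_i$ arises from conjugation by $2D'$ circuit layers and by $M$. The gates outside its light cone cancel, and fewer than $4^{D'}$ gates of $U$ and $U^\dagger$ lie inside. Hence the entries of $\Pi_i$ are trigonometric polynomials in $\xi/2$ of degree at most $2\cdot4^{D'}$.

The light cone contains at most $4^{D'}$ qubits, and each qubit lies in at most $4^{D'}$ light cones. Thus each cone meets at most $\Delta=16^{D'}$ cones, itself included. Greedy coloring divides the indices into $\Delta$ classes, each with pairwise disjoint cones. Since $|0\rangle$ is a product state, the bits within a class are independent.

Let $\mu=\E\nu$, and let $\nu^{(a)}$ be the sum over class $a$. Some class has mean at least $\mu/\Delta$, so
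\begin{equation}
O^2\le e^{-\mu/\Delta}.
\end{equation}
This proves the first claim. As in Ref.~\cite{Janson}, H\"older's inequality gives
\begin{equation}\label{eq:mgf}
\E e^{\nu/\Delta}\le\prod_a\big(\E e^{\nu^{(a)}}\big)^{1/\Delta}\le e^{(e-1)\mu/\Delta}\le e^{2\mu/\Delta}.
\end{equation}

Set $r=4k\Delta$ and $m=kr$, and define
\begin{equation}
q(v)=\frac{T_m\big(1+2(1-v)/r^2\big)}{T_m(1+2/r^2)},\qquad P=\E q(\nu)=\langle0|\,q\Big(\sum_i\Pi_i\Big)|0\rangle .
\end{equation}
The degrees of $\mu$ and $P$ are at most $2\cdot4^{D'}m=\kappa$, and $q(0)=1$. The denominator equals $\cosh[2m\,\mathrm{arcsinh}(1/r)]\ge e^k/2$.

For $1\le v\le r^2+1$, the numerator has modulus at most one. For larger $v$, its argument has modulus at most $1+2v/r^2\le\cosh(2\sqrt v/r)$. Since $\sqrt v\ge4k\Delta$, the numerator is then bounded in modulus by
\begin{equation}
e^{2k\sqrt v}\le e^{v/(2\Delta)}\le e^{v/\Delta-8k^2\Delta}.
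\end{equation}
Therefore $|q(v)|\le2e^{-k}(1+e^{v/\Delta-8k^2\Delta})$ for all $v\ge1$. If $\mu\le k\Delta$, Eq.~(\ref{eq:mgf}) yields
\begin{equation}
|P-O^2|\le2e^{-k}\big(1+e^{2k-8k^2\Delta}\big)\le4e^{-k},
\end{equation}
which proves the second claim.

\subsection*{The circuit for a polynomial}
We prove Proposition~\ref{p:poly}. Let $n=2^r$ be the least power of two with $n\ge2dK$. For each variable, prepare $r$ qubits in the uniform superposition, and spread bit $i$ over $2^i$ qubits with a tree of CNOT gates, for $0\le i<r$. To each of these qubits apply $R_y(\xi_j)$, conjugated by a fixed gate so that it is diagonal. Then undo the trees. Up to a global phase, the state is $n^{-1/2}\sum_{a<n}e^{ia\xi_j}|a\rangle$.

Append a leading qubit in $|0\rangle$ and apply the inverse Fourier transform modulo $2n$, which has depth $O(r)$~\cite{Moore}. The register takes the value $b_j$ with probability $\Phi(\xi_j-\pi b_j/n)/(2n)$, where
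\begin{equation}
\Phi(u)=\sum_{|\omega|<n}(1-|\omega|/n)\,e^{i\omega u}.
\end{equation}

Let $|\partial_j|$ multiply the Fourier coefficient at $\omega$ by $|\omega_j|$. The Bernstein--Szeg\H o inequality states that this operator has norm at most $K$ on $\mathcal T_K$ in the uniform norm~\cite{Zygmund}. Hence $\tilde p=\prod_j(1-|\partial_j|/n)^{-1}p$ satisfies
\begin{equation}
\|\tilde p\|_\infty\le\tfrac12(1-K/n)^{-d}\le1 .
\end{equation}
The function $\phi\mapsto\tilde p(\phi)\prod_j\Phi(\xi_j-\phi_j)$ has degree less than $2n$ in each variable. Its average over the grid $\phi=\pi b/n$ thus equals its average over the torus, which gives
\begin{equation}
\sum_b\Pr[b]\,\tilde p(\pi b/n)=p(\xi).
\end{equation}

For each of the $(2n)^d$ addresses $b$, prepare one qubit with $\langle Z\rangle=\tilde p(\pi b/n)$. A binary tree of controlled swaps routes the addressed qubit to the output. Each level of the tree is controlled by one address bit, and the required copies of all address bits are made beforehand by CNOT trees. The resulting circuit $V$ has depth $O(d\log n)$, uses $O((2n)^d)$ qubits and $d(n-1)$ encoding gates, and satisfies $\langle0|V^\dagger Z_{\rm out}V|0\rangle=p(\xi)$.

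For the second neuron, apply $V^\dagger Z_{\rm out}V$ to $|0\rangle$, using $R_y(-\xi_j)=ZR_y(\xi_j)Z$. The all-zero string now has probability $p^2$. A tree of Toffoli gates records in a fresh qubit whether the string is nonzero. The projector on that outcome has expectation $1-p^2$. Controlled swaps and Toffoli gates decompose into a constant number of two-qubit gates, so the stated bounds follow.

\subsection*{Networks with small weight}
Norms and integrals on the torus refer to the normalized measure. For $f\in\mathcal C^s$, the periodic function $F(\xi)=f(\cos\xi_1,\dots,\cos\xi_d)$ has H\"older norm at most $C$. By Jackson's theorem~\cite{Timan}, it is within $C2^{-ls}$ of $\mathcal T_{2^l}$ in the uniform norm. Taking differences of successive approximants gives
\begin{equation}\label{eq:dyadic}
F_l\in\mathcal T_{2^l},\qquad\|F_l\|_\infty\le C2^{-ls},\qquad\Big\|F-\sum_{l=0}^LF_l\Big\|_\infty\le\epsilon/2,\qquad2^L\le C\epsilon^{-1/s}.
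\end{equation}
We also have $\sum_{l\le L}2^{l(a-s)}\le C\,\Gamma_a(\epsilon)$ for $a=d$ and $a=(d+1)/2$.

We begin with Proposition~\ref{p:sep}(a). Let $N=2^l$ and $B(u)=(\cos u)^{N^2}+(\cos u)^{N^2+1}$. Its Fourier coefficients are binomial probabilities, and they are at least $c/N$ for $|\omega|\le N$. Dividing by these coefficients gives
\begin{equation}
F_l(\xi)=\int\tilde F(\phi)\prod_jB(\xi_j-\phi_j)\,d\phi,\qquad\tilde F\in\mathcal T_N,\qquad\|\tilde F\|_2\le CN^d\|F_l\|_2 .
\end{equation}
A sufficiently fine uniform grid evaluates both this integral and $\|\tilde F\|_2^2$ exactly. Thus $F_l$ is a finite sum of cosine products with weight at most $2^d\|\tilde F\|_2\le C2^{l(d-s)}$. Each factor $\cos(\xi_j-\phi)$ is the expectation of $Z\cos\phi+X\sin\phi$ in $R_y(\xi_j)|0\rangle$. Summing over $l$ proves the claim.

For Proposition~\ref{p:upper}, we need the following representation. It uses the standard correspondence between random features and kernels~\cite{Bach}. Define the unit vector
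\begin{equation}
v(u)=(1,\cos u_1,\sin u_1,\dots,\cos u_d,\sin u_d)/\sqrt{d+1},
\end{equation}
and let $g$ be a standard Gaussian vector in $\mathbb R^{2d+1}$.

\begin{Proposition}\label{p:gauss}
Let $J\ge1$ be an integer and $B_g(u)=\exp[-J^2(g\cdot v(u))^2]$. Every complex trigonometric polynomial $G$ of degree at most $J$ in each variable can be written as
\begin{equation}
G(u)=\E[a(g)B_g(u)],\qquad\E|a(g)|^2\le CJ^{d+1}\|G\|_2^2 .
\end{equation}
\end{Proposition}

To prove this, note that $v(u)\cdot v(u')=\rho(u-u')$, where $\rho(u)=(1+\sum_j\cos u_j)/(d+1)$. The nonzero eigenvalues of $v(u)v(u)^{T}+v(u')v(u')^{T}$ are among $1\pm\rho$. The Gaussian integral therefore gives $\E[B_g(u)B_g(u')]=H(u-u')$, with
\begin{equation}
H=\frac1{\sqrt{(1+2J^2)^2-4J^4\rho^2}}=\frac1{1+2J^2}\sum_{m\ge0}\binom{2m}{m}4^{-m}\Big(\frac{2J^2}{1+2J^2}\Big)^{2m}\rho^{2m}.
\end{equation}
The Fourier coefficient of $\rho^{2m}$ at $\omega$ is the probability that a lazy nearest-neighbor walk on $\mathbb Z^d$ is at $\omega$ after $2m$ steps. In particular, it is nonnegative.

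Suppose that $\|\omega\|_\infty\le J$ and $m\ge dJ^2$. Then this probability is at least $cm^{-d/2}$. For large $m$, this follows from the local limit theorem, which approximates it by a Gaussian density with uniform error $o(m^{-d/2})$~\cite{Lawler}. In the finitely many remaining cases, the walk can reach $\omega$, so the probability is positive.

Keep only the terms with $dJ^2\le m\le2dJ^2$. For these terms, the geometric factor is at least $e^{-2d}$ and $\binom{2m}m4^{-m}\ge1/(2\sqrt m)$. Hence
\begin{equation}
\hat H(\omega)\ge c\,J^{-2}\cdot J^2\cdot J^{-1}\cdot J^{-d}=c\,J^{-(d+1)}\qquad(\|\omega\|_\infty\le J).
\end{equation}
Let $\tilde G$ have the Fourier coefficients $\hat G/\hat H$, and set $a(g)=\int\tilde G(u')B_g(u')\,du'$. Then $\E[aB_g]=H*\tilde G=G$ and $\E|a|^2=\sum_\omega|\hat G(\omega)|^2/\hat H(\omega)$. This proves Proposition~\ref{p:gauss}.

We now prove Proposition~\ref{p:upper}. Fix an integer $1\le K\le2^L$. The sum of the $F_l$ with $2^l\le K$ belongs to $\mathcal T_K$ and is bounded by $C$. By Proposition~\ref{p:poly}, it is a single neuron multiplied by a weight of at most $C$.

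Consider a level with $N=2^l>K$, and set $J=\lceil N/K\rceil\le2N/K$. Sorting the frequencies by their residues modulo $K$ gives
\begin{equation}
F_l(\xi)=\sum_{r\in\{0,\dots,K-1\}^d}e^{ir\cdot\xi}\,G_r(K\xi),\qquad\sum_r\|G_r\|_2^2=\|F_l\|_2^2,
\end{equation}
where each $G_r$ has degree at most $J$. Apply Proposition~\ref{p:gauss} to each $G_r$, with coefficient $a_r(g)$. Since $F_l$ and $B_g$ are real,
\begin{equation}\label{eq:rep}
F_l(\xi)=\E[A_g(\xi)B_g(K\xi)],\qquad A_g(\xi)=\mathrm{Re}\sum_ra_r(g)e^{ir\cdot\xi}\in\mathcal T_K .
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:A}
\E\|A_g\|_\infty^2\le K^d\sum_r\E|a_r|^2\le CK^dJ^{d+1}\|F_l\|_2^2\le CK^{-1}N^{d+1-2s}.
\end{equation}

It remains to replace Eq.~(\ref{eq:rep}) by a finite network. For an integer $n$, let $p_g(\xi)=J\,g\cdot v(K\xi)/\sqrt n\in\mathcal T_K$. Call $g$ admissible if $J|g|\le\sqrt n/2$. In that case $\|p_g\|_\infty\le1/2$, and Proposition~\ref{p:poly} shows that
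\begin{equation}\label{eq:unit}
\frac{A_g}{2\|A_g\|_\infty}\,(1-p_g^2)^n
\end{equation}
is a neuron of depth at most $C_1\log_2(2K)$, where $C_1$ depends only on $d$. Values of $g$ with $A_g=0$ are omitted.

For $0\le t\le n$, we have $|e^{-t}-(1-t/n)^n|\le1/n$. By Markov's inequality, $g$ fails to be admissible with probability at most $4(2d+1)J^2/n$. Discard these $g$, and replace $B_g(K\xi)$ by $(1-p_g^2)^n$ for the others. This changes Eq.~(\ref{eq:rep}) by at most
\begin{equation}
\big(\E\|A_g\|_\infty^2\big)^{1/2}\Big(\frac1n+2J\sqrt{\frac{2d+1}n}\Big).
\end{equation}
Some $n\le\epsilon^{-C}$ makes the sum of these errors over all levels at most $\epsilon/2$.

The modified expectation is an average of the neurons~(\ref{eq:unit}), multiplied by a factor of at most $2\E\|A_g\|_\infty$. All these neurons lie in $\mathcal T_{(2n+1)K}$. By Carath\'eodory's theorem, the average is a convex combination of at most $1+\dim\mathcal T_{(2n+1)K}\le\epsilon^{-C}$ of them. Summing over the levels and using Eq.~(\ref{eq:A}), we obtain a network with error at most $\epsilon$ and
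\begin{equation}
\Lambda\le C+CK^{-1/2}\sum_{l:\,K<2^l\le2^L}2^{l[(d+1)/2-s]} .
\end{equation}
Finally, let $D_0=\lceil C_1\rceil$ and $K=\min\{\lfloor2^{D/C_1-1}\rfloor,2^L\}$. If $K=2^L$, the sum is empty. Otherwise $K^{-1/2}\le2^{1-D/(2C_1)}$. Equation~(\ref{eq:upper}) follows in both cases.

\subsection*{Lower bounds on the weight}
\emph{Decomposition of a neuron.} Set $t_j=\tan(\xi_j/4)$. This change of variables is monotone in each coordinate and maps $\Omega$ homeomorphically onto $[0,1]^d$. An element of $\mathcal T_\kappa$ evaluated at $\xi/2$ becomes a polynomial in $t$ of degree at most $2d\kappa$ after multiplication by $\prod_j(1+t_j^2)^\kappa$.

We call a subset of $\Omega$ \emph{$R$-simple} if it is obtained by prescribing the signs, in $\{-,0,+\}$, of at most $R$ polynomials in $t$ of degree at most $R$. We use two results from real algebraic geometry, with $d$ fixed.
\begin{itemize}
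\item If a subset of $\mathbb R^d$ is defined by at most $2d+3$ polynomial inequalities of degree at most $m\ge2$, then its connected components can be described by the signs of at most $m^C$ polynomials of degree at most $m^C$ (Ref.~\cite{HRS} and Chap.~16 of Ref.~\cite{BPR}).
\item Any $m$ polynomials of degree at most $m$ realize at most $(Cm^2)^d$ sign vectors (Chap.~7 of Ref.~\cite{BPR}).
\end{itemize}

Take $\mu$ and $P$ from Proposition~\ref{p:structure}, and let $S=\{\mu\le k\Delta,\ P>4e^{-k}\}$. On $S$, we have $O\ne0$ and $P<4$. Define $G=\mathrm{sign}(O)\sqrt P$ on $S$ and $G=0$ elsewhere. On $S$ we have $|O-G|\le2e^{-k/2}$, and outside $S$ we have $O^2\le8e^{-k}$. Thus
\begin{equation}\label{eq:G}
\|O-G\|_\infty\le3e^{-k/2},\qquad G=\int_0^2\mathrm{sign}(O)\,\mathbf 1_{S_u}\,du,\qquad S_u=S\cap\{P>u^2\}.
\end{equation}
By continuity, the sign of $O$ is constant on each connected component of $S_u$. The two results above then give an integer $R\le(2^Dk)^C$ such that, for every $u\ge0$,
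\begin{equation}\label{eq:simple}
\mathrm{sign}(O)\,\mathbf 1_{S_u}=\sum_i\pm\mathbf 1_{A_i},
\end{equation}
where the sum runs over at most $R$ disjoint $R$-simple sets.

We need two properties of these sets. First, they cut out few subsets of a given set of $m\ge2$ points. Polynomials of degree at most $R$ form a space of dimension $V\le(R+1)^d$. The sets $\{p>0\}$ therefore have VC dimension at most $V$, and by Sauer's lemma they cut out at most $(m+1)^V$ subsets~\cite{Mohri}. Hence the $R$-simple sets cut out at most
\begin{equation}\label{eq:count}
[3(m+1)^{2V}]^R\le\exp(CR^{d+1}\ln m)
\end{equation}
subsets.

Second, consider disjoint closed segments on a line parallel to an axis. An $R$-simple set separates the endpoints of at most $R^2$ of them. Indeed, each separated segment contains a root of a defining polynomial that does not vanish identically on the line.

\emph{The target function.} Let $\psi_1$ be smooth and supported in $(0,1)$, with $\psi_1=1$ on $[1/8,3/8]$ and $\psi_1=-1$ on $[5/8,7/8]$. Put $\psi(x)=\prod_j\psi_1(x_j)$. Since $\sum_ll^{-2}<2$, we can place in $\Omega$ nonoverlapping axis-parallel cubes $Q_l$ of side $l^{-2}$, for $l\ge1$. Divide $Q_l$ into $N^d$ cells of side $h_l=l^{-2}/N$, where $N=2^l$, and let $Y_l$ be the set of their lower corners. For signs $\sigma_z$ to be chosen below, define
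\begin{equation}
f_*(x)=\beta\sum_{l\ge1}h_l^s\sum_{z\in Y_l}\sigma_z\,\psi\Big(\frac{x-z}{h_l}\Big).
\end{equation}
The terms have disjoint supports and uniformly bounded H\"older norms. A small constant $\beta>0$ thus ensures $f_*\in\mathcal C^s$ for all choices of signs.

Fix $l$ and write $h=h_l$. For $z\in Y_l$ and $\tau\in[1/8,3/8]^d$, define
\begin{equation}
\delta_{z,\tau}y=\sum_{\iota\in\{0,1\}^d}(-1)^{|\iota|}\,y\big(z+h(\tau+\iota/2)\big),\qquad\mathcal L(y)=\E_\tau\sum_{z\in Y_l}\sigma_z\,\delta_{z,\tau}y,
\end{equation}
where $\tau$ is uniformly distributed. The functional $\mathcal L$ vanishes on constants and satisfies
\begin{equation}\label{eq:L}
\mathcal L(f_*)=\beta(2N)^dh^s,\qquad|\mathcal L(y)|\le(4/h)^d\|y\|_{L^1},\qquad|\mathcal L(y)|\le(2N)^d\|y\|_\infty .
\end{equation}

\emph{Choice of the signs.} We pair nearby points and assign random signs to the pairs, as in geometric discrepancy theory~\cite{MWW}. We use Massart's lemma~\cite{Mohri}: for $m$ vectors $v$ of Euclidean norm at most $\varrho$ and independent uniform signs, $\E_\sigma\max_v|\sigma\cdot v|\le\varrho\sqrt{2\ln(2m)}$.

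For fixed $\tau$, the $(2N)^d$ evaluation points lie on $(2N)^{d-1}$ lines in the first coordinate direction. A difference $\delta_{z,\tau}\mathbf 1_A$ vanishes unless $A$ separates two points of that cell on one of these lines. For an $R$-simple set $A$, the vector $(\delta_{z,\tau}\mathbf 1_A)_z$ therefore has at most $R^2(2N)^{d-1}$ nonzero entries, each bounded by $2^d$. Define
\begin{equation}
Z_R=\E_\tau\max_{A\ R\text{-simple}}\Big|\sum_z\sigma_z\delta_{z,\tau}\mathbf 1_A\Big| .
\end{equation}
The maximum is measurable in $\tau$ by the Tarski--Seidenberg theorem. Massart's lemma and Eq.~(\ref{eq:count}) give
\begin{equation}
\E_\sigma Z_R\le CR^{(d+3)/2}N^{(d-1)/2}\sqrt l .
\end{equation}

Next, index the cells by $(i_1,\dots,i_d)$, and let $Z_0$ be the maximum of $|\sum_z\sigma_z\prod_jv_j(i_j)|$ over all $v_1,\dots,v_d\in[-2,2]^N$. By multilinearity, it is attained at one of the $2^{dN}$ vertices. Massart's lemma gives $\E_\sigma Z_0\le CN^{(d+1)/2}$, which is the Kahane--Salem--Zygmund bound~\cite{Kahane}.

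It follows that the random variable
\begin{equation}
\frac{Z_0}{N^{(d+1)/2}}+\sum_{R\ge1}\frac{Z_R}{R^{(d+7)/2}N^{(d-1)/2}\sqrt l}
\end{equation}
has mean at most $C$. For each $l$, we fix signs for which it is at most $C$. This defines $f_*$ independently of $D$ and $\epsilon$.

\emph{Correlation with one neuron.} Take $k=\lceil2d\ln N\rceil$, so that $N^de^{-k/2}\le1$ and $R\le(2^Dl)^C$. For any neuron of depth $D$, Eqs.~(\ref{eq:G}), (\ref{eq:simple}), and~(\ref{eq:L}) give
\begin{equation}\label{eq:c1}
|\mathcal L(O)|\le2RZ_R+3\cdot2^d\le(2^Dl)^CN^{(d-1)/2}.
\end{equation}

For a separable neuron $O=\prod_jg_j(x_j)$, each $\delta_{z,\tau}O$ is a product of one-dimensional differences. Apply Eqs.~(\ref{eq:G}) and~(\ref{eq:simple}) in one variable to $g_j$. The sum of its $N$ absolute differences is at most $2R^3+6$. Each difference is also at most two in modulus, whatever the depth. Hence separable neurons satisfy both
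\begin{equation}\label{eq:c2}
|\mathcal L(O)|\le(2R^3+6)^d\le(2^Dl)^C\qquad\text{and}\qquad|\mathcal L(O)|\le Z_0\le CN^{(d+1)/2}.
\end{equation}

Finally, $x_j=\cos\xi_j$ has degree two in $\xi_j/2$, so every open half-space in $x$ is $4d$-simple. Using $\tanh v=-1+\int_{-1}^1\mathbf 1[\tanh v>u]\,du$, we find
\begin{equation}\label{eq:c3}
|\mathcal L(\tanh(a\cdot x+b))|\le2Z_{4d}\le CN^{(d-1)/2}\sqrt l .
\end{equation}

\emph{Conclusion of the proof.} Let $\epsilon_l=\beta2^{-d-1}l^{-2d}h_l^s$ and $\epsilon_0=\min\{\epsilon_1,1/4\}$. Given $\epsilon\le\epsilon_0$, choose the largest $l$ with $\epsilon\le\epsilon_l$. Then
\begin{equation}
l\le C\ln(1/\epsilon),\qquad N\ge c\,\epsilon^{-1/s}[\ln(1/\epsilon)]^{-C}.
\end{equation}
If $\|y-f_*\|_{L^1}\le\epsilon$, Eq.~(\ref{eq:L}) gives
\begin{equation}
\mathcal L(y)\ge\tfrac12\beta(2N)^dh^s\ge c\,N^{d-s}l^{-2s}.
\end{equation}
On the other hand, $\mathcal L(y)\le\Lambda\max_i|\mathcal L(O_i)|$. Suppose that every neuron obeys $|\mathcal L(O_i)|\le BN^{d-a}$ with $a>s$. Then
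\begin{equation}
\Lambda\ge\frac{c\,\epsilon^{1-a/s}}{B\,[\ln(1/\epsilon)]^C}.
\end{equation}
Equations~(\ref{eq:c1}) and~(\ref{eq:c3}) have $a=(d+1)/2$, which proves Proposition~\ref{p:lower}. The two bounds in Eq.~(\ref{eq:c2}) have $a=d$ and $a=(d-1)/2$, which proves Proposition~\ref{p:sep}(b) and (c).

\subsection*{The depth of a single circuit}
We prove Proposition~\ref{p:single}. For the upper bound, apply Proposition~\ref{p:poly} with $K=2^L$ to a constant multiple of $\sum_{l\le L}F_l$ in Eq.~(\ref{eq:dyadic}).

For the lower bound, let $N$ be the largest integer with $\beta N^{-s}\ge3\epsilon$. Divide $[0,1]^d$ into $N^d$ cells with lower corners $z$. The functions
\begin{equation}
f_\sigma(x)=\beta N^{-s}\sum_z\sigma_z\,\psi(N(x-z))
\end{equation}
belong to $\mathcal C^s$. In each cell, fix a point $x_z$ where its bump equals one.

Suppose that every $f_\sigma$ has a uniform $\epsilon$-approximation $wO+b$ of depth $D$ with $|w|\le\epsilon^{-a}$. Choose $k=O(\ln(1/\epsilon))$ with $3e^{-k/2}\le\epsilon^{a+1}$. By Eq.~(\ref{eq:G}), $\sigma_z[wG(x_z)+b]>0$ for all $z$. Up to an overall sign, $\sigma$ is thus either constant or determined by which points $x_z$ lie in a set $\{G>u\}$ or $\{G<-u\}$ with $u\ge0$.

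By Eq.~(\ref{eq:simple}), each such set is a union of at most $R$ sets that are $R$-simple. All $2^{N^d}$ sign patterns occur, so Eq.~(\ref{eq:count}) gives $N^d\le CR^{d+2}\ln N$. Since $R\le(2^Dk)^C$ and $N\ge c\,\epsilon^{-1/s}$, we conclude that $D\ge c\ln(1/\epsilon)$ for all sufficiently small $\epsilon$.

\begin{thebibliography}{99}
\bibitem{Biamonte} J. Biamonte et al., Quantum machine learning, Nature \textbf{549}, 195 (2017).
\bibitem{Schuld} M. Schuld, R. Sweke, and J. J. Meyer, Phys. Rev. A \textbf{103}, 032430 (2021).
\bibitem{Perez} A. P\'erez-Salinas et al., One qubit as a universal approximant, Phys. Rev. A \textbf{104}, 012405 (2021).
\bibitem{Goto} T. Goto, Q. H. Tran, and K. Nakajima, Phys. Rev. Lett. \textbf{127}, 090506 (2021).
\bibitem{Li} S. Li, M. S. Salek, Y. Wang, and M. Chowdhury, Quantum-inspired activation functions and quantum Chebyshev-polynomial network, arXiv:2404.05901.
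\bibitem{Cybenko} G. Cybenko, Math. Control Signals Syst. \textbf{2}, 303 (1989).
\bibitem{Gonon} L. Gonon and A. Jacquier, Universal approximation theorem and error bounds for quantum neural networks and quantum reservoirs, arXiv:2307.12904.
\bibitem{Yu} Z. Yu et al., Non-asymptotic approximation error bounds of parameterized quantum circuits, NeurIPS (2024), arXiv:2310.07528.
\bibitem{Tang} J. Tang, J. Zhang, and X. Sun, SAQNN: Spectral adaptive quantum neural network as a universal approximator, arXiv:2602.09718.
\bibitem{Jing} M. Jing, X. Wang, Z. Yu, and L. Zhang, Multivariate quantum signal processing with optimal query complexity, arXiv:2610.03393.
\bibitem{MQSP} Multivariate quantum signal processing on commuting Hermitian operators, arXiv:2612.38137.
\bibitem{Senge} S. Senge, LAIF: Autoresearch for the rest of us, arXiv:2612.01141, Sec. 10.30.2.
\bibitem{Liu} A. Y. Liu and L. Pira, The cost of removing tunability in quantum data re-uploading, arXiv:2606.25598.
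\bibitem{Shaya} O. Shaya and L. Pira, Quantum resources constrain function approximation, arXiv:2611.30789.
\bibitem{BGM} S. Bravyi, D. Gosset, and R. Movassagh, Classical algorithms for quantum mean values, Nat. Phys. \textbf{17}, 337 (2021).
\bibitem{BGL} S. Bravyi, D. Gosset, and Y. Liu, Classical simulation of peaked shallow quantum circuits, arXiv:2309.08405.
\bibitem{Coudron} M. Coudron, M. J. Gullans, J. Nelson, J. Rajakumar, and S. J. S. Tan, Polynomial-time additive-error estimation of output probabilities for shallow quantum circuits, arXiv:2610.02146.
\bibitem{Meyer} Y. Meyer, \emph{Wavelets and Operators} (Cambridge University Press, 1992), Chap. 6.
\bibitem{Cleve} R. Cleve, A. Ekert, C. Macchiavello, and M. Mosca, Proc. R. Soc. Lond. A \textbf{454}, 339 (1998).
\bibitem{Moore} C. Moore and M. Nilsson, SIAM J. Comput. \textbf{31}, 799 (2001).
\bibitem{QRAM} V. Giovannetti, S. Lloyd, and L. Maccone, Phys. Rev. Lett. \textbf{100}, 160501 (2008).
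\bibitem{Mao} T. Mao, J. W. Siegel, and J. Xu, Approximation rates for shallow ReLU$^k$ neural networks on Sobolev spaces via the Radon transform, arXiv:2408.10996.
\bibitem{Siegel} J. W. Siegel and J. Xu, Sharp bounds on the approximation rates, metric entropy, and $n$-widths of shallow neural networks, arXiv:2101.12365.
\bibitem{Janson} S. Janson, Random Struct. Algorithms \textbf{24}, 234 (2004).
\bibitem{Zygmund} A. Zygmund, \emph{Trigonometric Series} (Cambridge University Press, 1959), Vol. II, Chap. X.
\bibitem{Timan} A. F. Timan, \emph{Theory of Approximation of Functions of a Real Variable} (Pergamon, 1963), Chap. V.
\bibitem{Bach} F. Bach, On the equivalence between kernel quadrature rules and random feature expansions, J. Mach. Learn. Res. \textbf{18}(21), 1 (2017).
\bibitem{Lawler} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction} (Cambridge University Press, 2010), Chap. 2.
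\bibitem{HRS} J. Heintz, M.-F. Roy, and P. Solern\'o, Description of the connected components of a semialgebraic set in single exponential time, Discrete Comput. Geom. \textbf{11}, 121 (1994).
\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed. (Springer, 2006); see also arXiv:math/0603248.
\bibitem{Mohri} M. Mohri, A. Rostamizadeh, and A. Talwalkar, \emph{Foundations of Machine Learning}, 2nd ed. (MIT Press, 2018), Chap. 3.
\bibitem{MWW} J. Matou\v sek, E. Welzl, and L. Wernisch, Combinatorica \textbf{13}, 455 (1993).
\bibitem{Kahane} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed. (Cambridge University Press, 1985), Chap. 6.
\end{thebibliography}
\end{document}
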